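\documentclass[a4paper,12pt]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\twoone}{II$_1$ }
\newcommand{\inp}[2]{\langle #1,#2\rangle}
\newcommand{\ovt}{\mathbin{\overline{\otimes}}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\tB}{\widetilde{B}}
\newcommand{\tM}{\widetilde{M}}
\newcommand{\ee}{\varepsilon}
\DeclareMathOperator{\Stab}{Stab}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\spn}{span}

\begin{document}

\title[Generalized Wreath Product \twoone Factors]{A Short Proof of the Tensor Decomposition Theorem for Generalized Wreath Product \twoone Factors}
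\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Patchell's theorem on tensor decompositions of generalized wreath product \twoone factors, and recover his primeness theorems. Apart from Popa's intertwining criterion, the only substantial result we quote is Connes' spectral gap theorem for full factors. Malleability and weak containment of bimodules are replaced by an angle computation and a random walk estimate.
\end{abstract}

\maketitle

{\small\noindent\textbf{\textit{Keywords---}} Prime \twoone Factors, Generalized Bernoulli Actions, Full Factors, Spectral Gap, Deformation/Rigidity\par}

\section{Introduction}
\label{sect-intro}

A \twoone factor is \emph{prime} if it is not the tensor product of two \twoone factors. The first examples, found by Popa \cite{Po83}, come from uncountably generated free groups. Ge \cite{Ge98} proved that the separable free group factors are prime, and Ozawa \cite{Oz04} extended this to icc hyperbolic groups. Among crossed products, Popa's spectral gap method \cite{Po08} shows that $B^\Gamma\rtimes\Gamma$ is prime when $\Gamma$ is nonamenable and $B\neq\bC$ is amenable. Isono and Marrakchi \cite{IM22} used fullness to remove the amenability of $B$.

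Patchell \cite{Pa23} treated the generalized wreath products $B^I\rtimes\Gamma$, where a countable group $\Gamma$ acts on a countable set $I$, possibly with large stabilizers. (Hoshino \cite{Ho26} has since proved primeness for a class of graph-wreath products with finite stabilizers.) The purpose of this paper is to give a simpler proof of Patchell's results. We begin with his two primeness theorems. The terminology is recalled in Section \ref{subsect-vv}; the VV property is automatic if $\Gamma$ is not inner amenable.

\begin{thm}[{\cite[Theorem 1.1 and Corollary 6.1]{Pa23}}]
\label{thm-transitive}
Suppose that $\Gamma\curvearrowright I$ is faithful, transitive and nonamenable, has the VV property, and that some finite $F\subset I$ has amenable $\Stab(F)$. Then $B^I\rtimes\Gamma$ is prime for every \twoone factor $B$.
\end{thm}

\begin{thm}[{\cite[Theorem 1.3]{Pa23}}]
\label{thm-amenable}
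Suppose that $\Gamma\curvearrowright I$ is free and nonamenable, has the VV property, and that every $\Stab(i)$ is amenable. Then $B^I\rtimes\Gamma$ is prime for every tracial von Neumann algebra $B\neq\bC$.
\end{thm}

The main theorem of \cite{Pa23}, and our main concern, puts no condition on the stabilizers.

\begin{thm}[{\cite[Theorem 1.4]{Pa23}}]
\label{thm-main}
Suppose that $\Gamma\curvearrowright I$ is nonamenable and has the VV property, and that $(B,\tau)$ is a diffuse tracial von Neumann algebra. If $M=B^I\rtimes\Gamma$ decomposes as $P\ovt Q$, then {\rm(a)} or {\rm(b)} holds:
\begin{enumerate}
\item[(a)] $P\prec_M L(\Stab(F))$ for every finite $F\subset I$.
\item[(b)] $Q\prec_M (Z(B)^{\{i\}}\ovt B^{I\setminus\{i\}})\rtimes\Stab(i)$ for some $i\in I$.
\end{enumerate}
\end{thm}

In \cite{Pa23} the action is also assumed faithful, which we do not need. There (b) is stated with a finite set in place of $\{i\}$. That set is meant to be nonempty, and then the two forms are equivalent.

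Patchell's proof, the only earlier one we know, applies Popa's spectral gap principle \cite{Po08} to Ioana's deformation $\alpha_t$ \cite{Io07}. We keep this outline and shorten both of its halves.

Suppose first that $\alpha_t$ is uniformly close to the identity on $\cU(P)$. In \cite{Pa23}, the malleability argument of \cite[Theorem 4.2]{IPV13} gives $P\prec_M B^F\rtimes\Stab(F)$ for some $F$. Two further mixing arguments then remove $B^F$ and pass to all $F$. We work at one value of $t$ and reach (a) directly. Regularity places $\cU(P)$ near a finitely generated right $\alpha_t(M)$-module, and an angle computation moves it near a finitely generated right $L\Gamma$-module. This replacement for malleability is the main new point. Our last step detects stabilizers with trace zero tensors, as does \cite[Theorem 4.7]{Pa23}.

The other half of \cite{Pa23} combines a bimodule decomposition from \cite{CI10}, weak bicentralization of a family of subalgebras, and the characterizations of weak containment and of fullness in \cite{BMO20}. We use one scalar estimate instead: a suitable random walk on $\cU(Q)$ escapes at an exponential rate from every relative commutant into which $Q$ does not embed. This is a quantitative form of an idea of Bannon, Marrakchi and Ozawa \cite[Lemma 3.4]{BMO20} and of Isono and Marrakchi \cite[Sections 4 and 5]{IM22}, who approximate the expectation onto a relative commutant by averages of inner automorphisms. The word computation that follows it is the one behind \cite[Lemma 5]{CI10}, and reading a spectral bound from a random walk goes back to Kesten \cite{Ke59}.

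Section \ref{sect-prelim} fixes notation and states the results we quote. Section \ref{sect-rigid} derives (a) from rigidity. Section \ref{sect-gap} derives rigidity from the failure of (b), which proves Theorem \ref{thm-main}. Section \ref{sect-appl} proves Theorems \ref{thm-transitive} and \ref{thm-amenable}.

\section{Preliminaries}
\label{sect-prelim}

\subsection{Averaging, intertwining, and full factors}

Subalgebras are unital, and no separability is assumed. We view a trace-preserving conditional expectation $E_N$ also as an orthogonal projection on $L^2$. By the mean ergodic theorem, the projection onto the fixed vectors of a group of unitary operators is a strong limit of convex combinations of these operators. We refer to applying this projection as \emph{averaging}.

\begin{thm}[{Popa \cite[Theorem 2.1 and Corollary 2.3]{Po06}}]
\label{thm-popa}
For von Neumann subalgebras $P,N$ of a tracial von Neumann algebra $M$, the following conditions are equivalent, and are denoted by $P\prec_M N$.
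\begin{enumerate}
\item[(a)] No net $x_\lambda\in\cU(P)$ satisfies $\|E_N(ax_\lambda b)\|_2\to0$ for all $a,b\in M$.
\item[(b)] In the basic construction, $P'\cap\inp{M}{e_N}$ contains a nonzero positive element of finite trace.
\item[(c)] There are projections $p\in P$, $q\in N$, a unital normal $*$-homomorphism $\theta\colon pPp\to qNq$ and a nonzero partial isometry $v\in pMq$ with $xv=v\theta(x)$ for $x\in pPp$.
\end{enumerate}
\end{thm}

The proof of Theorem \ref{thm-main} uses only condition (a).

A \twoone factor $Q$ is \emph{full} if every bounded net with $\|[x_\lambda,y]\|_2\to0$ for all $y\in Q$ satisfies $\|x_\lambda-\tau(x_\lambda)\|_2\to0$. Clearly a tensor factor of a full \twoone factor is either finite dimensional or a full \twoone factor.

\begin{thm}[{Connes \cite[Theorem 2.1]{Co76}; see also \cite[Section 1]{Ma20}}]
\label{thm-connes}
If $Q$ is a full \twoone factor, there are $y_1,\dots,y_k\in\cU(Q)$ and $\kappa>0$ such that
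$$\sum_{j=1}^k\|[y_j,x]\|_2^2\geq\kappa\|x-\tau(x)\|_2^2\qquad\text{for all }x\in Q.$$
\end{thm}

\subsection{Crossed products and the VV property}
\label{subsect-vv}

From now on $\Gamma$ is a countable group acting on a nonempty countable set $I$, $(B,\tau)$ is a tracial von Neumann algebra with $B\neq\bC$, and $M=B^I\rtimes\Gamma$. We write $b^{(i)}$ for the copy of $b\in B$ at the site $i$. The canonical unitaries $u_g$ implement the shift $\sigma_g(b^{(i)})=b^{(gi)}$, and $x=\sum_g x_gu_g$ is the Fourier expansion of $x\in M$. Elementary tensors have all but finitely many entries equal to $1$. The pointwise stabilizer of $F\subset I$ is $\Stab(F)$, and we put
$$N_i=B^{I\setminus\{i\}}\rtimes\Stab(i).$$

The action is \emph{free} if each nontrivial element moves infinitely many points. It is \emph{nonamenable} if $I$ carries no invariant mean, in which case all orbits are infinite. It has the \emph{VV property} if $\|y_n-\tau(y_n)\|_2\to0$ for every bounded central sequence $(y_n)$ of $L\Gamma$ such that $\|y_n-E_{L(\Stab(i))}(y_n)\|_2\to0$ for all $i\in I$. This holds if $\Gamma$ is not inner amenable, because all central sequences of $L\Gamma$ are then trivial \cite{Ef75}.

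For finite $S\subset I$, let $\cH_S$ be the closed span of $(B\ominus\bC)^{\otimes S}L\Gamma$. Then $L^2(M)=\bigoplus_S\cH_S$, $\cH_\emptyset=L^2(L\Gamma)$ and $u_g\cH_Su_g^*=\cH_{gS}$. Write $\xi_S$ for the components of a vector $\xi$. If $\xi$ commutes with the $u_g$, the summable function $S\mapsto\|\xi_S\|_2^2$ is $\Gamma$-invariant. Hence, when all orbits in $I$ are infinite,
\begin{equation}
\label{eq-central}
u_g\xi=\xi u_g\text{ for all }g\in\Gamma\quad\Longrightarrow\quad\xi\in L^2(L\Gamma).
\end{equation}

The next two lemmas are known. We include their short proofs.

\begin{lem}[{Vaes and Verraedt \cite[Lemma 2.7]{VV15}}]
\label{lem-full}
If $\Gamma\curvearrowright I$ is nonamenable and has the VV property, then $M$ is a full \twoone factor.
\end{lem}

\begin{proof}
For $x\in M$ put $\nu_x=\sum_{S\neq\emptyset}\|x_S\|_2^2\,1_S/|S|\in\ell^1(I)$. Then
$$\|\nu_x\|_1=\|x-E_{L\Gamma}(x)\|_2^2,\qquad\|g\nu_x-\nu_x\|_1\leq2\|x\|_2\|[u_g,x]\|_2.$$
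If $(x_\lambda)$ is a bounded central net, nonamenability therefore forces $\|\nu_{x_\lambda}\|_1\to0$, and we may assume that $x_\lambda\in L\Gamma$. Take $w\in B$ with $\tau(w)=0$ and $\|w\|_2=1$. Then
$$2\|x_\lambda-E_{L(\Stab(i))}(x_\lambda)\|_2^2=\|[x_\lambda,w^{(i)}]\|_2^2\to0.$$
Since $\Gamma$ and $I$ are countable, a nontrivial such net would yield a sequence violating the VV property. So all bounded central nets are trivial. In particular the infinite dimensional algebra $M$ is a factor.
\end{proof}

\begin{lem}
\label{lem-commutant}
If $B$ is diffuse, then
$$(B^{\{i\}})'\cap M=(Z(B)^{\{i\}}\ovt B^{I\setminus\{i\}})\rtimes\Stab(i).$$
\end{lem}

\begin{proof}
An element $x$ commutes with $B^{\{i\}}$ exactly when $b^{(i)}x_g=x_gb^{(gi)}$ for all $b\in B$ and $g\in\Gamma$. For $gi=i$ this says that $x_g\in Z(B)^{\{i\}}\ovt B^{I\setminus\{i\}}$. For $gi\neq i$, take unitaries $w_n\in B$ tending weakly to $0$. Then $\inp{w_n^{(i)}c}{dw_n^{(gi)}}\to0$ for elementary tensors $c,d$, hence for all $c,d\in B^I$. Taking $c=d=x_g$ gives $x_g=0$.
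\end{proof}

\subsection{The deformation}

We use the deformation of \cite{Io07}, with a symmetry in place of a Haar unitary. Let $\tB=B*L(\mathbb{Z}/2\mathbb{Z})$, let $s=s^*$ be the trace zero unitary generating the second free factor, and let $\tM=\tB^I\rtimes\Gamma$. A \emph{word} is a product
$$b_0sb_1s\cdots sb_k,\qquad k\geq1,\quad b_j\in B,\quad\tau(b_j)=0\text{ for }0<j<k.$$
By freeness, $E_B$ vanishes on words. Together with $B$, the words span a weakly dense $*$-subalgebra $\tB_0\subset\tB$. Let $\tM_0$ be the span of the elements $cu_g$, where $c$ is an elementary tensor with entries in $\tB_0$.

Put $v_t=\cos t+\mathrm{i}(\sin t)s\in\cU(\tB)$. Let $\alpha_t$ be the automorphism of $\tM$ that acts as $\Ad v_t$ at every site and fixes every $u_g$. Then $\|\alpha_t(x)-x\|_2\to0$ as $t\to0$, for each $x\in\tM$. Since $E_B(v_tbv_t^*)=(\cos^2t)b+(\sin^2t)\tau(b)$ for $b\in B$, we have
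\begin{equation}
\label{eq-length}
E_M(\alpha_t(\xi))=(\cos t)^{2|S|}\,\xi\qquad\text{for }\xi\in\cH_S.
\end{equation}

\section{Locating a Rigid Tensor Factor}
\label{sect-rigid}

The goal of this section is the following theorem. A subalgebra $P\subset M$ is \emph{regular} if its normalizer $\cN_M(P)$ generates $M$. Every tensor factor is regular.

\begin{thm}
\label{thm-rigid}
Assume that all orbits of $\Gamma\curvearrowright I$ are infinite and that $M$ is a factor. Let $P\subset M$ be regular, and suppose that for some $t\in(0,\pi/2)$,
\begin{equation}
\label{eq-rigid}
\tau(x^*\alpha_t(x))\geq\tfrac12\qquad\text{for all }x\in\cU(P).
\end{equation}
Then $P\prec_M L(\Stab(F))$ for every finite $F\subset I$.
\end{thm}

Fix $t$, and write $\alpha=\alpha_t$ and $v=v_t$. We start with the angle computation, which does not involve $P$.

\begin{lem}
\label{lem-angle}
For every finite $\cD\subset\tM_0$ there are a finite set $G\subset I$ and a finite dimensional subspace $U\subset B$ such that the projection $q$ of $L^2(M)$ onto the closed span of $U^{\otimes G}L\Gamma$ satisfies
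$$(\sin t)\,\|\xi-q(\xi)\|_2\leq\dist\big(\xi,\spn\cD\alpha(M)\big)\qquad\text{for all }\xi\in L^2(M).$$
\end{lem}

\begin{proof}
We first work at one site. Let $U\subset B$ be a finite dimensional subspace containing $1$, and let $p_U$ be the projection of $L^2(B)$ onto $U$. Let $\cR_U\subset L^2(\tB)$ be the closed span of $B$ and of the words with $b_0\in U$. This is a right $B$-module containing $v$, so the projection $r_U$ onto $\cR_Uv^*$ fixes the vector $1$. For $b\in B$ we have $bv=(\cos t)b+\mathrm{i}(\sin t)bs$. Here $b\in\cR_U$, while $bs$ lies in $\cR_U$ if $b\in U$ and, by freeness, is orthogonal to $\cR_U$ if $b\perp U$. Thus
$$\|r_U(b)\|_2^2=(\cos^2t)\|b\|_2^2+(\sin^2t)\|p_U(b)\|_2^2.$$
In other words, the compression of $r_U$ to $L^2(B)$ is $p_U+(\cos^2t)(1-p_U)$.

We may assume that $\cD$ consists of elements $cu_g$ with $c=\otimes_ic_i$ elementary. Choose $G$ and $U$ so large that, for all these $c$, we have $c_i=1$ for $i\notin G$ and $c_iv\in\cR_U$ for $i\in G$. Put $U_i=U$ for $i\in G$ and $U_i=\bC1$ otherwise. Then $c_i\,vBv^*\subset\cR_{U_i}v^*$ for every $i$. So $\cD\alpha(M)$ lies in the range of the projection
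$$r=\Big(\bigotimes_{i\in I}r_{U_i}\Big)\otimes1\qquad\text{on}\qquad L^2(\tM)=L^2(\tB^I)\otimes\ell^2(\Gamma).$$
Since $q=(\bigotimes_ip_{U_i})\otimes1$, the compression of $r$ to $L^2(M)$ is
$$\Big(\bigotimes_{i\in I}\big(p_{U_i}+(\cos^2t)(1-p_{U_i})\big)\Big)\otimes1\ \leq\ q+(\cos^2t)(1-q).$$
Hence $\|\xi-r(\xi)\|_2^2\geq(\sin^2t)\|\xi-q(\xi)\|_2^2$ for $\xi\in L^2(M)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-rigid}]
Average the vector $1$ under the maps $\xi\mapsto x^*\xi\alpha(x)$, $x\in\cU(P)$. This gives an element $z$ of the unit ball of $\tM$ with $\tau(z)\geq\frac12$ and
$$xz=z\alpha(x)\qquad\text{for all }x\in P.$$
Let $\cX\subset L^2(\tM)$ be the closed span of $Mz\alpha(M)$.

\medskip
\noindent\textbf{Claim A:} $1\in\cX$, and hence $M\subset\cX$.

\smallskip
Write $1=\zeta+\zeta'$ with $\zeta\in\cX$ and $\zeta'\perp\cX$. Then $\zeta\neq0$, because $\inp{z}{\zeta}=\tau(z)$. As $u_g=\alpha(u_g)$, the space $\cX$ is invariant under conjugation by the $u_g$. So $\zeta$ and $\zeta'$ commute with the $u_g$, and they lie in $L^2(L\Gamma)$ by \eqref{eq-central} applied to $\tM$. For $a,b\in M$ we get
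$$0=\inp{a\zeta\alpha(b)}{\zeta'}=\inp{a\zeta E_M(\alpha(b))}{\zeta'}.$$
By \eqref{eq-length}, $E_M(\alpha(M))$ contains the weakly dense $*$-algebra spanned by the elementary tensors of $B^I$ times the $u_g$. Therefore $\zeta'\perp M\zeta M$. Since $M$ is a factor, $M\zeta M$ is total in $L^2(M)$, and $\zeta'=0$.

\medskip
\noindent\textbf{Claim B:} For $m\in M$ and $\delta>0$ there is a finite $\cD\subset\tM_0$ such that $\dist(xm,\spn\cD\alpha(M))\leq\delta$ for all $x\in\cU(P)$.

\smallskip
By Claim A and regularity, $m$ is within $\delta/2$ of a finite sum $\sum_ky_kz\alpha(m_k)$ with $y_k\in\cN_M(P)$ and $m_k\in M$. For $x\in\cU(P)$,
$$x\sum_ky_kz\alpha(m_k)=\sum_ky_kz\,\alpha(y_k^*xy_km_k).$$
So it suffices to take $\cD=\{d_k\}\subset\tM_0$ with $\sum_k\|y_kz-d_k\|_2\|m_k\|\leq\delta/2$.

\medskip
Now fix a finite $F\subset I$. Choose an invertible $w\in B$ with $\tau(w)=0$ and $\|w^{-1}\|\leq1$, for instance a multiple of $p-\tau(p)$ for a projection $p\neq0,1$. Put $W=\prod_{i\in F}w^{(i)}$, and let $\ee>0$. Apply Claim B to $m=1$ and to $m=W$ with $\delta=\ee\sin t$, and apply Lemma \ref{lem-angle} to the union of the two sets. We obtain $G$, $U$ and $q$ with
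$$\|(1-q)(x)\|_2\leq\ee,\qquad\|(1-q)(xW)\|_2\leq\ee\qquad\text{for all }x\in\cU(P).$$
Given $x\in\cU(P)$, write $q(x)=\sum_gb_gu_g$ with $b_g\in U^{\otimes G}$. Then $q(x)W=\sum_gb_g\sigma_g(W)u_g$. If $gF\not\subset G$, then $b_g\sigma_g(W)$ has the entry $w$ at a site outside $G$, so it is orthogonal to $U^{\otimes G}$. As $\|W^{-1}\|\leq1$,
$$\sum_{gF\not\subset G}\|b_g\|_2^2\leq\sum_{gF\not\subset G}\|b_g\sigma_g(W)\|_2^2\leq\|(1-q)(q(x)W)\|_2^2\leq(1+\|W\|)^2\ee^2.$$
The set $\{g:gF\subset G\}$ is a finite disjoint union of cosets $g_k\Stab(F)$. With $(c_l)$ an orthonormal basis of $U^{\otimes G}$, we conclude that
$$\sum_{k,l}\|E_{L(\Stab(F))}(u_{g_k}^*c_l^*x)\|_2^2=\sum_{gF\subset G}\|b_g\|_2^2\geq1-\ee^2-(1+\|W\|)^2\ee^2$$
for every $x\in\cU(P)$. For small $\ee$ the right side is positive, and Theorem \ref{thm-popa}(a) gives $P\prec_M L(\Stab(F))$.
\end{proof}

\begin{remark}
Regularity cannot be dropped. If $B$ is diffuse, $P=B^{\{i\}}$ satisfies \eqref{eq-rigid} for small $t$, but $P\not\prec_M L\Gamma$.
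\end{remark}

\section{Fullness, Random Walks, and Spectral Gap}
\label{sect-gap}

This section completes the proof of Theorem \ref{thm-main}. Throughout it, $M=P\ovt Q$ with $Q$ a full \twoone factor. Take $y_1,\dots,y_k$ from Theorem \ref{thm-connes}, and on any $M$-$M$-bimodule define
$$\Theta(\xi)=\frac12\xi+\frac1{4k}\sum_{j=1}^k(y_j\xi y_j^*+y_j^*\xi y_j).$$
Then $0\leq\Theta\leq1$ and $\inp{\xi-\Theta(\xi)}{\xi}=\frac1{4k}\sum_j\|[y_j,\xi]\|^2$. Since $L^2(M)=L^2(P)\otimes L^2(Q)$, Theorem \ref{thm-connes} gives $\rho\in(0,1)$ such that
\begin{equation}
\label{eq-gap}
\|\Theta^n-E_P\|\leq\rho^n\quad\text{on }L^2(M),\text{ for all }n\geq1.
\end{equation}
Let $Y_n\in\cU(Q)$ be the product of $n$ independent random unitaries with law $\frac12\delta_1+\frac1{4k}\sum_j(\delta_{y_j}+\delta_{y_j^*})$. It takes finitely many values, and $\bE\Ad Y_n=\bE\Ad Y_n^*=\Theta^n$. We say that $Q$ \emph{escapes} a subalgebra $N\subset M$ if
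$$\bE\,\|E_N(aY_nb)\|_2^2=O(\rho^n)\qquad\text{for all }a,b\in M.$$
In that case $Q$ also escapes every subalgebra of $N$.

\begin{lem}
\label{lem-escape}
Let $D\subset M$ be a von Neumann subalgebra and $N=D'\cap M$. If $Q\not\prec_MN$, then $Q$ escapes $N$. More precisely,
$$\bE\,\|E_N(aY_nb)\|_2^2\leq2\|a\|^2\|b\|^2\rho^n\qquad\text{for all }a,b\in M\text{ and }n\geq1.$$
\end{lem}

\begin{proof}
We may assume that $\|a\|=\|b\|=1$. On $\cU(Q)$ consider the functions $f(y)=\|E_N(ayb)\|_2^2$ and, for $w\in\cU(D)$,
$$f_w(y)=\inp{w(ayb)w^*}{ayb}=\inp{y^*(a^*wa)y}{bwb^*}.$$
For $y\in\cU(Q)$ we have $\bE f_w(yY_n)=\inp{\Theta^n(y^*a^*way)}{bwb^*}$. By \eqref{eq-gap}, this is within $\rho^n$ of $\inp{E_P(a^*wa)}{bwb^*}$, which does not depend on $y$. Hence
$$|\bE f_w(Y_n)-\bE f_w(yY_n)|\leq2\rho^n.$$
Since $E_N$ is obtained by averaging over $\Ad\cU(D)$, the function $f$ is a pointwise limit of convex combinations of the $f_w$. So $\bE f(Y_n)\leq\bE f(yY_n)+2\rho^n$ for every $y\in\cU(Q)$. For fixed $n$, $\bE f(yY_n)$ is a finite convex combination of terms $\|E_N(ayb')\|_2^2$ with $b'\in M$. As $Q\not\prec_MN$, it can be made arbitrarily small by the choice of $y$.
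\end{proof}

\begin{thm}
\label{thm-gap}
If $Q$ escapes $N_i$ for every $i\in I$, then \eqref{eq-rigid} holds for all sufficiently small $t>0$.
\end{thm}

\begin{proof}
We first show that $\Theta\leq\sqrt\rho$ on $L^2(\tM)\ominus L^2(M)$. This space is the closed span of the vectors $\xi=acb$, where $a,b\in M$ and $c=\prod_{j\in J}c_j^{(j)}$ for a nonempty finite $J\subset I$ and words $c_j$ that begin and end with $s$. Fix such a vector and a site $i\in J$, and enumerate $J\cap\Gamma i$ as $g_1i,\dots,g_\ell i$.

The subspaces $u_{g_l}L^2(N_i)$ are mutually orthogonal. The complement of their sum in $L^2(M)$ is the closed span of the elements $du_g$, where $d\in B^I$ is elementary and either $gi\notin J$ or $\tau(d_{gi})=0$. For such an element, the entry of $c^*d\sigma_g(c)$ at the site $gi$ is $d_{gi}c_i$ if $gi\notin J$, and $c_{gi}^*d_{gi}c_i$ otherwise. In both cases it is a word, so $E_M(c^*du_gc)=0$. It follows that
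$$\|E_M(c^*mc)\|_2^2\leq\|c\|^4\sum_{l=1}^\ell\|E_{N_i}(u_{g_l}^*m)\|_2^2\qquad\text{for all }m\in M.$$
For $y\in\cU(Q)$ we have $\inp{y\xi y^*}{\xi}=\tau\big(E_M(c^*a^*yac)\,by^*b^*\big)$. Since $Q$ escapes $N_i$,
$$\inp{\Theta^n(\xi)}{\xi}\leq\|b\|^2\big(\bE\,\|E_M(c^*a^*Y_nac)\|_2^2\big)^{1/2}=O(\rho^{n/2}).$$
So the spectral projection of the positive operator $\Theta$ for the interval $(\sqrt\rho,1]$ kills every such $\xi$. This proves the bound on $\Theta$.

Now we run Popa's spectral gap argument \cite{Po08}. Let $x\in\cU(P)$. The operator $\Theta$ commutes with $E_M$, and $\alpha_t(x)$ commutes with each $\alpha_t(y_j)$. Therefore
$$(1-\sqrt\rho)\,\|\alpha_t(x)-E_M(\alpha_t(x))\|_2\leq\|(1-\Theta)(\alpha_t(x))\|_2\leq2\max_j\|y_j-\alpha_t(y_j)\|_2.$$
The right side does not depend on $x$ and tends to $0$ with $t$. So for small $t$ we have $\|E_M(\alpha_t(x))\|_2^2\geq\frac12$ for all $x\in\cU(P)$. By \eqref{eq-length}, $E_M\circ\alpha_t$ is a positive contraction on $L^2(M)$, whence $\tau(x^*\alpha_t(x))\geq\|E_M(\alpha_t(x))\|_2^2\geq\frac12$.
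\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-main}]
By Lemma \ref{lem-full}, $M$ is a full \twoone factor. Suppose that (b) fails. Then $Q$ is infinite dimensional, hence a full \twoone factor, and Lemma \ref{lem-commutant} shows that $Q\not\prec_M(B^{\{i\}})'\cap M$ for every $i\in I$. By Lemma \ref{lem-escape}, $Q$ escapes this relative commutant, and so it escapes the subalgebra $N_i$. Theorem \ref{thm-gap} gives \eqref{eq-rigid}, and Theorem \ref{thm-rigid} gives (a).
\end{proof}

\section{Applications}
\label{sect-appl}

A full \twoone factor $P$ is nonamenable \cite{Co76}, and so are its corners. By Theorem \ref{thm-popa}(c), it follows that
\begin{equation}
\label{eq-nonamen}
P\not\prec_ML\Lambda\qquad\text{for every amenable subgroup }\Lambda<\Gamma.
\end{equation}
Both primeness theorems also use the following variant of a standard argument; compare \cite[Lemma 2.4]{DHI19}.

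\begin{lem}
\label{lem-both}
Let $M=P\ovt Q$, let $i\in I$ have infinite orbit, and let $N\subset B^I\rtimes\Stab(i)$ satisfy $\cN_M(N)'\cap M=\bC$. Then $P\not\prec_MN$ or $Q\not\prec_MN$.
\end{lem}

\begin{proof}
Suppose that both embed. The finite trace projections in $P'\cap\inp{M}{e_N}$ are permuted by conjugation with $\cU(P)$, with $\cU(Q)$, and with the right multiplications by elements of $\cN_M(N)$. Their nonzero supremum is thus right multiplication by an element of $\cN_M(N)'\cap M$, so it equals $1$. Take a nonzero finite trace projection $T\in Q'\cap\inp{M}{e_N}$. Then $\Tr(ST)>0$ for some finite trace projection $S\in P'\cap\inp{M}{e_N}$. Averaging $T$ over $\Ad\cU(P)$ in $L^2(\inp{M}{e_N},\Tr)$ gives a positive element $T'$ of finite trace that commutes with $P$ and $Q$. It is nonzero, since $\Tr(ST')=\Tr(ST)$. Hence $M\prec_MN$.

On the other hand, $\Stab(i)$ has infinite index. By B.~H.~Neumann's lemma, some sequence $g_n\in\Gamma$ eventually leaves every set $h\Stab(i)h'$. Then $\|E_N(au_{g_n}b)\|_2\to0$ for all $a,b\in M$, a contradiction.
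\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-transitive}]
Suppose that $M=P\ovt Q$ with $P,Q$ of type II$_1$. Both are full by Lemma \ref{lem-full}. By \eqref{eq-nonamen} and Theorem \ref{thm-main}, each of them embeds into some $N_j$. The $N_j$ are unitarily conjugate by transitivity, so both embed into the same $N_i$. The normalizer of $N_i$ contains $\cU(B^{\{j\}})$ for every $j\in I$. By Lemma \ref{lem-commutant} and faithfulness, its relative commutant lies in $\bigcap_jN_j=\bC$. This contradicts Lemma \ref{lem-both}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-amenable}]
Again suppose that $M=P\ovt Q$ with $P,Q$ of type II$_1$, hence full. The subalgebra $A=B^I$ is regular in the factor $M$. By Lemma \ref{lem-both} we may assume that $Q\not\prec_MA$.

For finite $F\subset I$, put $A_F=(B^{I\setminus F})'\cap M$. Then $B^F\subset A_F\subset A$. Indeed, let $x\in A_F$, let $g\neq e$, and take $w\in B$ with $\tau(w)=0$ and $\|w\|_2=1$. As $j$ tends to infinity through the points of $I\setminus F$ moved by $g$,
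$$0=\|w^{(j)}x_g-x_gw^{(gj)}\|_2^2\to2\|x_g\|_2^2.$$
So Lemma \ref{lem-escape} applies to each $A_F$, and $E_{A_F}\to E_A$ pointwise. The bound in that lemma does not depend on $F$, so $Q$ escapes $A$. For the total set of vectors $\xi=ae_Ab$ in $L^2(\inp{M}{e_A})$, we obtain
$$\inp{\Theta^n(\xi)}{\xi}=\bE\,\inp{E_A(a^*Y_na)}{E_A(bY_nb^*)}=O(\rho^n).$$
Therefore $\Theta\leq\rho$ on $L^2(\inp{M}{e_A})$.

Fix $i\in I$, and let $K$ run through a F\o lner sequence of $\Lambda=\Stab(i)$. The unit vectors $\xi_K=|K|^{-1/2}\sum_{h\in K}u_he_Au_h^*$ satisfy, for $m\in M$,
$$\inp{m\xi_Km^*}{\xi_K}=\sum_{g\in\Lambda}\frac{|K\cap gK|}{|K|}\|m_g\|_2^2\ \longrightarrow\ \|E_{A\rtimes\Lambda}(m)\|_2^2.$$
Taking $m=aY_nb$ gives
$$\bE\,\|E_{A\rtimes\Lambda}(aY_nb)\|_2^2=\lim_K\inp{\Theta^n(b\xi_Kb^*)}{a^*\xi_Ka}\leq\|a\|^2\|b\|^2\rho^n.$$
Thus $Q$ escapes $N_i\subset A\rtimes\Lambda$, for every $i$. Theorems \ref{thm-gap} and \ref{thm-rigid} now give $P\prec_ML(\Stab(i))$, contradicting \eqref{eq-nonamen}.
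\end{proof}

\begin{thebibliography}{99}

\bibitem{BMO20} J.~Bannon, A.~Marrakchi and N.~Ozawa, \emph{Full factors and co-amenable inclusions}, Comm. Math. Phys. \textbf{378} (2020), 1107--1121.

\bibitem{CI10} I.~Chifan and A.~Ioana, \emph{Ergodic subequivalence relations induced by a Bernoulli action}, Geom. Funct. Anal. \textbf{20} (2010), 53--67.

\bibitem{Co76} A.~Connes, \emph{Classification of injective factors}, Ann. of Math. (2) \textbf{104} (1976), 73--115.

\bibitem{DHI19} D.~Drimbe, D.~Hoff and A.~Ioana, \emph{Prime II$_1$ factors arising from irreducible lattices in products of rank one simple Lie groups}, J. Reine Angew. Math. \textbf{757} (2019), 197--246.

\bibitem{Ef75} E.~G.~Effros, \emph{Property $\Gamma$ and inner amenability}, Proc. Amer. Math. Soc. \textbf{47} (1975), 483--486.

\bibitem{Ge98} L.~Ge, \emph{Applications of free entropy to finite von Neumann algebras, II}, Ann. of Math. (2) \textbf{147} (1998), 143--157.

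\bibitem{Ho26} T.~Hoshino, \emph{Relative bi-exactness and structural results for graph-wreath product von Neumann algebras}, arXiv:2601.18185.

\bibitem{Io07} A.~Ioana, \emph{Rigidity results for wreath product II$_1$ factors}, J. Funct. Anal. \textbf{252} (2007), 763--791.

\bibitem{IPV13} A.~Ioana, S.~Popa and S.~Vaes, \emph{A class of superrigid group von Neumann algebras}, Ann. of Math. (2) \textbf{178} (2013), 231--286.

\bibitem{IM22} Y.~Isono and A.~Marrakchi, \emph{Tensor product decompositions and rigidity of full factors}, Ann. Sci. \'Ec. Norm. Sup\'er. (4) \textbf{55} (2022), 109--139; arXiv:1905.09974.

\bibitem{Ke59} H.~Kesten, \emph{Symmetric random walks on groups}, Trans. Amer. Math. Soc. \textbf{92} (1959), 336--354.

\bibitem{Ma20} A.~Marrakchi, \emph{Full factors, bicentralizer flow and approximately inner automorphisms}, Invent. Math. \textbf{222} (2020), 375--398.

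\bibitem{Oz04} N.~Ozawa, \emph{Solid von Neumann algebras}, Acta Math. \textbf{192} (2004), 111--117.

\bibitem{Pa23} G.~Patchell, \emph{Primeness of generalized wreath product II$_1$ factors}, arXiv:2305.07841.

\bibitem{Po83} S.~Popa, \emph{Orthogonal pairs of $*$-subalgebras in finite von Neumann algebras}, J. Operator Theory \textbf{9} (1983), 253--268.

\bibitem{Po06} S.~Popa, \emph{Strong rigidity of II$_1$ factors arising from malleable actions of w-rigid groups, I}, Invent. Math. \textbf{165} (2006), 369--408.

\bibitem{Po08} S.~Popa, \emph{On the superrigidity of malleable actions with spectral gap}, J. Amer. Math. Soc. \textbf{21} (2008), 981--1000.

\bibitem{VV15} S.~Vaes and P.~Verraedt, \emph{Classification of type III Bernoulli crossed products}, Adv. Math. \textbf{281} (2015), 296--332.

\end{thebibliography}

\end{document}
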